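# From Bohr–Sommerfeld energies to Bohr–Sommerfeld states for the quantum periodic Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moll proved that the eigenvalues of the quantum periodic Benjamin–Ono equation are exactly the classical energies of renormalized Bohr–Sommerfeld tori. We extend this correspondence to eigenfunctions, matrix elements and dynamics, keeping all degrees of freedom. The quantum field is exactly an ordering of the inverse Birkhoff map of Gérard and Kappeler. Matrix elements of polynomial observables between Jack functions equal classical Fourier coefficients on Bohr–Sommerfeld tori, up to an optimal error $O(\hbar)$. The error is uniform on bounded sets at the critical regularity. In particular, Jack functions equidistribute on their tori. For generic $L^2$ data we also obtain an asymptotic formula for the evolution of coherent states that is uniform over all times.

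## 1. Known results and what is new

Consider the quantum periodic Benjamin–Ono equation with dispersion $\bar\varepsilon>0$ and Planck constant $\hbar>0$. Moll [M1] proved that its spectrum consists of the classical energies of the multi-phase tori satisfying the Bohr–Sommerfeld conditions, once $\bar\varepsilon$ is replaced by the Abanov–Wiegmann value [AW]
$$\varepsilon_1=\tfrac12\big(\bar\varepsilon+\sqrt{\bar\varepsilon^2+4\hbar}\,\big).$$
The proof compares the eigenvalues of Nazarov–Sklyanin [NS] with the actions of Gérard–Kappeler [GK], neglecting the directions transverse to the tori. It does not show that an eigenfunction is concentrated on the torus with the same label, and it does not treat non-conserved observables.

The strongest related results I know are the following.

- Gérard, Kappeler and Topalov [GKT] extended the classical Birkhoff coordinates to $H^s$ in the sharp range $s>-1/2$.
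- Mickler and Moll [MM] diagonalized the quantum Lax operator. Mickler found the action of the shift on its eigenvectors [Mi1], and studied Macdonald and higher-rank analogues [Mi2]. These are algebraic results at fixed $\hbar$.
- Moll [M2] proved a law of large numbers and a central limit theorem for the conserved quantities in coherent states with analytic data. See [CDM] for other ensembles. These statistics do not depend on time and do not locate the state on its torus.
- In finite dimensions, localization on tori [CdV, Sh] and long-time dynamics, including collapse and revival [AP, TV, AFM], are well studied. Those results do not cover a field with infinitely many modes.

This paper proves three things.

1. The renormalized Bohr–Sommerfeld rule is exact for the field operator itself (Theorem 1).
2. Heisenberg's correspondence principle [He] holds with optimal error, uniformly in the number of open, closed or nearly closed gaps (Theorem 2). This determines the semiclassical measures of Jack functions (Corollary 3).
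3. Coherent states with generic $L^2$ data obey a single asymptotic formula for all times (Theorem 4).

Theorem 1 rests on Mickler's shift theorem, and path sums for such matrix elements are also known from shuffle algebras [Ne]. Its new content is the identification with the classical Birkhoff map. Theorems 2 and 4 are the main results, and to my knowledge they are new.

## 2. Setting and statements

A Galilean shift makes the mean of the field zero. Dividing the field by $\varepsilon_1$ gives
$$\text{Planck constant } h=\hbar/\varepsilon_1^2\in(0,1),\qquad \text{bare dispersion }1-h,\qquad\text{renormalized dispersion }1.$$
This covers all $\bar\varepsilon,\hbar>0$. We use the sign and time conventions of [GK], except that inner products are antilinear in the first argument.

### 2.1 The classical system

Let $\ell^1_+$ be the set of nonnegative summable sequences $\gamma=(\gamma_n)_{n\ge1}$, and let $\mathbb B_R=\{\gamma\in\ell^1_+:\|\gamma\|_1\le R\}$. Define the following functions of $\gamma$:
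$$s_j=\sum_{k\ge j}\gamma_k,\qquad \lambda_n=n-s_{n+1}\quad(n\ge0),\qquad y_n=\lambda_n-\gamma_n=\lambda_{n-1}+1\quad(n\ge1),$$
$$G_\gamma(z)=\frac1{\lambda_0-z}\prod_{p\ge1}\frac{y_p-z}{\lambda_p-z},\qquad 
\kappa_n(x)=\frac1{x-\lambda_0}\prod_{p\ge1,\ p\ne n}\frac{y_p-x}{\lambda_p-x}.$$
Define positive functions $a_n,b_n$ by
$$a_0^2=\prod_{p\ge1}\frac{y_p-\lambda_0}{\lambda_p-\lambda_0},\qquad a_n^2=\kappa_n(\lambda_n),\qquad b_n^{-2}=\kappa_n(y_n)\quad(n\ge1).$$
We use the convention $\gamma_0=\zeta_0=1$; these are not coordinates. Directly from the product,
$$G_\gamma\text{ has polar part }\frac{a_p^2\gamma_p}{\lambda_p-z}\text{ at }\lambda_p,\qquad G_\gamma'(y_n)=\frac1{b_n^2\gamma_n}\ \text{ if }\gamma_n>0. \tag{1}$$

The Benjamin–Ono equation is $\partial_tu=\partial_x(|D|u-u^2)$, where $D=-i\partial_x$. Let $L^2_0$ be the space of real mean-zero $L^2$ functions $u=\sum u_ke^{ikx}$. On the Hardy space $L^2_+$, let $S$ be multiplication by $e^{ix}$, and put
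$$L_u=D-\sum_{k\ge1}\big(u_kS^k+\bar u_kS^{*k}\big).$$
We use the following results of [GK], valid for $u\in L^2_0$.

**(C1)** The operator $L_u$ is self-adjoint with domain $H^1_+=H^1\cap L^2_+$. Its eigenvalues are simple and equal to $\lambda_n(\gamma)$, for a sequence of *gaps* $\gamma$ with $\sum n\gamma_n<\infty$. Moreover $\langle1,(L_u-z)^{-1}1\rangle=G_\gamma(z)$.

**(C2)** There is an orthonormal eigenbasis with $\langle f_0,1\rangle>0$ and $\langle f_n,Sf_{n-1}\rangle>0$. If $\gamma_n=0$, then $f_n=Sf_{n-1}$.

**(C3)** The coordinates $\zeta_n=\langle f_n,1\rangle/a_n$ satisfy $|\zeta_n|^2=\gamma_n$. The Birkhoff map $\Phi:u\mapsto\zeta$ is a homeomorphism onto $\{\sum n|\zeta_n|^2<\infty\}$.

**(C4)** For smooth $u$, the Hamiltonian $\langle1,L_u^31\rangle$ equals $H(\gamma)=\sum n^2\gamma_n-\sum s_j^2$. The flow is $\zeta_n\mapsto e^{it\omega_n}\zeta_n$, where $\omega_n=n^2-2(s_1+\dots+s_n)$.

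By [GKT], for $-1/2<s<0$ the map $\Phi$ extends to a homeomorphism from real mean-zero $H^s$ onto $\{\sum n^{1+2s}|\zeta_n|^2<\infty\}$. Thus $\zeta\in\ell^2$ is the critical regularity in Birkhoff coordinates. The invariant tori are $\mathcal T(\gamma)=\{\zeta:|\zeta_n|^2=\gamma_n\text{ for all }n\}$.

### 2.2 The quantum system

Let $\mathcal P=\mathbb C[\mathsf p_1,\mathsf p_2,\dots]$ be the ring of symmetric functions, with the Jack inner product of parameter $1/h$. Let $\mathcal F$ be its completion. Put
$$\hat u_k^*=-h\,\mathsf p_k,\qquad \hat u_k=-k\,\partial/\partial\mathsf p_k,\qquad\text{so that}\quad[\hat u_k,\hat u_l^*]=hk\,\delta_{kl}.$$
The quantum Lax operator on $\mathcal F\otimes L^2_+$ is
$$\hat L=(1-h)D-\sum_{k\ge1}\big(\hat u_kS^k+\hat u_k^*S^{*k}\big).$$
It is symmetric and preserves the finite-dimensional homogeneous components of $\mathcal P\otimes\mathbb C[e^{ix}]$, so it is essentially self-adjoint there. Write $\iota\psi=\psi\otimes1$. The Hamiltonian is
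$$\hat H=\iota^*\hat L^3\iota=(1-h)\sum_kk\,\hat u_k^*\hat u_k-\sum_{k,l\ge1}\big(\hat u_k^*\hat u_l^*\hat u_{k+l}+\hat u_{k+l}^*\hat u_k\hat u_l\big).$$
With these signs, operators evolve by $\hat A(t)=e^{-it\hat H/h}\hat Ae^{it\hat H/h}$.

Let $\mathcal M$ be the set of finitely supported sequences $m=(m_n)_{n\geq1}$ of nonnegative integers. Its unit vectors are $\mathbf 1_n$, and we put $\mathbf 1_0=0$. Let $|m\rangle$ be the monic Jack function of the partition with $m_n$ parts equal to $n$, divided by its norm. These vectors form an orthonormal basis of $\mathcal F$. Define
$$\hat\zeta_n|m\rangle=\sqrt{hm_n}\,|m-\mathbf 1_n\rangle,\qquad\hat\gamma_n=\hat\zeta_n^*\hat\zeta_n\quad(n\geq 1),\qquad\hat\zeta_0=1.$$
Then $[\hat\zeta_n,\hat\zeta_l^*]=h\delta_{nl}$ for $n,l\geq1$, and $F(\hat\gamma)|m\rangle=F(hm)|m\rangle$. Let $\Pi_R$ be the projection $1_{\mathbb B_R}(\hat\gamma)$.

Call $p\ge0$ *admissible* for $m$ if $p=0$ or $m_p>0$. We use two known results.

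**(Q1)** ([NS], in the form given in [MM, §2], with their parameters $(\varepsilon_1,\varepsilon_2)=(1,-h)$ and $V_k=-\hat u_k^*$.) We have $\iota^*(\hat L-z)^{-1}\iota=G_{\hat\gamma}(z)$.

**(Q2)** (Pieri rule, [Mac, VI.6 and VI.10].) The number $\langle m'|\mathsf p_1|m\rangle$ is positive if $m'=m+\mathbf 1_{p+1}-\mathbf 1_p$ with $p$ admissible for $m$. Otherwise it is zero.

By (C1), (C4) and (Q1), $\hat H=H(\hat\gamma)$. This is Moll's spectral theorem in our notation, and the tori $\mathcal T(hm)$ are his renormalized Bohr–Sommerfeld tori.

### 2.3 Results

For $q\ge0$ and $n\ge1$, put
$$M_{qn}=\zeta_q\,\frac{a_qb_n}{\lambda_q-y_n}(\gamma)\,\bar\zeta_n,\qquad 
\hat M_{qn}=\hat\zeta_q\,\frac{a_qb_n}{\lambda_q-y_n}(\hat\gamma)\,\hat\zeta_n^*.$$
For $q=n$ the denominator cancels, so $M_{nn}=(a_nb_n)(\gamma)$ and $\hat M_{nn}=(a_nb_n)(\hat\gamma+h\mathbf 1_n)$.

**Theorem 1 (exact quantization of the field).** *The inverse Birkhoff map is given by*
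$$-\bar u_k=\sum_{p_1,\dots,p_k\ge0}b_{p_k+1}(\gamma)\,\bar\zeta_{p_k+1}\,M_{p_k,p_{k-1}+1}\cdots M_{p_2,p_1+1}\,\zeta_{p_1}\,a_{p_1}(\gamma). \tag{2}$$
*For every $h\in(0,1)$, the quantum field on $\mathcal P$ is given by*
$$-\hat u_k^*=\sum_{p_1,\dots,p_k\ge0}b_{p_k+1}(\hat\gamma)\,\hat\zeta^*_{p_k+1}\,\hat M_{p_k,p_{k-1}+1}\cdots\hat M_{p_2,p_1+1}\,\hat\zeta_{p_1}\,a_{p_1}(\hat\gamma). \tag{3}$$

Formula (2) is a version of the reconstruction formula of [GK]. We will see that it converges absolutely and is continuous on all of $\ell^2$. We use it to define $u_k$ there. By density, it agrees with the inverse map of [GKT] for every $s>-1/2$.

An *observable* is a noncommutative polynomial in the letters $u_k,\bar u_k,\zeta_k,\bar\zeta_k$, with coefficients independent of $h$. It defines an operator $\hat A$ on $\mathcal P$ and a function $A$ on $\ell^2$. Let $A^t$ be $A$ composed with the classical flow. For a finitely supported integer sequence $r$, set
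$$A_r(\zeta)=\int_{\mathbb T^{\mathbb N}}A\big((e^{i\theta_n}\zeta_n)_n\big)\,e^{-ir\cdot\theta}\,d\theta,$$
where $d\theta$ is Haar probability measure. Then $A^t_r=e^{itr\cdot\omega}A_r$. Let $m\vee m'$ be the coordinatewise maximum, and define the *Heisenberg matrix*
$$\langle m'|\operatorname{Op}_h(A^t)|m\rangle=A^t_{m-m'}\big(\sqrt{h\,(m\vee m')}\big).$$
Its entries are classical Fourier coefficients on Bohr–Sommerfeld tori.

**Theorem 2 (correspondence principle).** *For each observable $A$ and each $R>0$ there is a constant $C$ such that, for all $h\in(0,1)$, all $t\in\mathbb R$ and all $m$ with $hm\in\mathbb B_R$,*
$$\sum_{m'\in\mathcal M}\Big|\langle m'|\hat A(t)|m\rangle-\langle m'|\operatorname{Op}_h(A^t)|m\rangle\Big|\le Ch(1+|t|). \tag{4}$$
*Moreover,* $\ \big\|\big(\hat A(t)-\operatorname{Op}_h(A^t)\big)\Pi_R\big\|\le Ch(1+|t|)$.

A compactly supported probability measure $\mu$ on $\ell^2$ is the *semiclassical measure* of unit vectors $\psi_h$ if $\langle\psi_h,\hat A\psi_h\rangle\to\int A\,d\mu$ as $h\to0$, for every observable $A$.

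**Corollary 3 (Jack functions equidistribute on their tori).** *Uniformly for $hm\in\mathbb B_R$,*
$$\langle m|\hat A|m\rangle=\int_{\mathcal T(hm)}A\,d\theta+O(h),$$
*and the order of the error is optimal. If $hm\to\gamma$ in $\ell^1$, the semiclassical measure of $|m\rangle$ is Haar measure on $\mathcal T(\gamma)$. Every $\gamma\in\ell^1_+$ occurs, so every invariant torus in $H^s$, $s>-1/2$, occurs. The semiclassical measures of sequences of Jack states with bounded momentum $h\sum nm_n$ are exactly the Haar measures on the tori of $L^2_0$.*

Now fix $u\in L^2_0$, with its data $\zeta$, $\gamma$, $s_j$, $f_n$. The *coherent state* $\Omega$ is the unit vector, unique up to a phase, with $\hat u_k\Omega=u_k\Omega$ for all $k\geq1$. Fix $R>\|\gamma\|_1$ and put $\psi=\Pi_R\Omega$. The cutoff commutes with the dynamics and serves only to give meaning to expectations of unbounded observables.

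For $r\ne0$, put
$$\rho_j=\sum_{k\ge j}r_k,\qquad d_r=\gcd(r),\qquad\sigma_r^2=\sum_{k\ge1}k\,\Big|\sum_{j\ge1}\rho_j\langle f_{j-1},S^kf_{j-1}\rangle\Big|^2.$$
Write $|\rho|^2=\sum\rho_j^2$ and $\rho\cdot s=\sum\rho_js_j$. Let $t_r$ be a point of $\frac{\pi}{hd_r}\mathbb Z$ nearest to $t$. Define $\Theta_0=1$ and
$$\Theta_r(t)=\exp\!\big(-iht|\rho|^2+2it_r\,\rho\cdot s-2h\sigma_r^2(t-t_r)^2\big).$$

**Theorem 4 (all times).** *As $h\to0$, we have $\|\psi-\Omega\|\to0$, and*
$$\langle\psi,\hat A(t)\psi\rangle=\sum_rA^t_r(\zeta)\,\Theta_r(t)+o(1) \tag{5}$$
*holds for every observable $A$:*

1. *uniformly in $t\in\mathbb R$, if $\{n\geq1:\gamma_n>0\}$ is $\mathbb N$ or an initial segment of $\mathbb N$;*
2. *for every $u\in L^2_0$, along any times $t=t(h)$ with $\operatorname{dist}(ht,\pi\mathbb Z)\to0$.*

*The series converges absolutely, and $\sigma_r>0$ whenever $r\neq0$ and $A_r(\zeta)\ne0$.*

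By (C3), the hypothesis of case 1 holds on a dense $G_\delta$ subset of $L^2_0$. For the remaining data I make no claim outside the times of case 2.

**Corollary 5.** *For every $u\in L^2_0$ the following hold.*

- **Collapse.** *If $t\sqrt h\to\tau\in\mathbb R$, then $\langle\psi,\hat A(t)\psi\rangle=\sum_rA_r^t(\zeta)e^{-2\tau^2\sigma_r^2}+o(1)$, where $\sigma_0=0$. So the state follows the classical solution for $t=o(h^{-1/2})$, and this range is sharp for every $u\ne0$.*
- **Equidistribution.** *If $h^{-1/2}\ll|t|\ll h^{-1}$, then $\langle\psi,\hat A(t)\psi\rangle\to\int_{\mathcal T(\gamma)}A\,d\theta$. No nonresonance condition is needed.*
- **Revival.** *Let $t=\pi p/(qh)$, with fixed coprime integers $p$ and $q\geq1$. If $q>1$, assume the hypothesis of case 1. Put $\zeta_n'=(-1)^{pn}e^{itn^2}\zeta_n$. Then, up to $o(1)$, $\langle\psi,\hat A(t)\psi\rangle$ is the mean of $A\big((z_n\zeta'_n)_n\big)$ over independent uniform $q$-th roots of unity $z_n$.*

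## 3. Proof of Theorem 1

**The classical formula.** Since $S^*L_uS=L_u+1$,
$$(L_u-y_n)Sf_{n-1}=c\cdot1,\qquad c=\langle L_u1,Sf_{n-1}\rangle.$$
If $\gamma_n=0$, then $Sf_{n-1}=f_n$ and $c=0$.

If $\gamma_n>0$, then $Sf_{n-1}=c(L_u-y_n)^{-1}1$. Taking norms and using (1) gives $|c|^2=b_n^2\gamma_n$. Positivity of $\langle f_n,Sf_{n-1}\rangle=ca_n\zeta_n/\gamma_n$ then gives $c=b_n\bar\zeta_n$.

In both cases,
$$\langle f_p,1\rangle=\zeta_pa_p,\qquad\langle L_u1,Sf_{n-1}\rangle=b_n\bar\zeta_n,\qquad\langle f_q,Sf_{n-1}\rangle=M_{qn}. \tag{6}$$
Inserting the eigenbasis $k$ times in $-\bar u_k=\langle L_u1,S^k1\rangle$ gives (2). Absolute convergence is proved in Section 4.

**The quantum eigenbasis.** We recall the decomposition of [MM]. Let $\mathcal Z_m$ be the $\hat L$-cyclic space generated by $\iota|m\rangle$. By (Q1) these spaces are mutually orthogonal. By (1), $\mathcal Z_m$ has an orthonormal basis $e_{m,p}$, indexed by the admissible $p$, with
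$$\hat Le_{m,p}=\lambda_p(hm)\,e_{m,p},\qquad\iota|m\rangle=\sum_p\sqrt{\tau_p}\,e_{m,p},\qquad\tau_p=(a_p^2\gamma_p)(hm).$$
Define isometries $F_p:\mathcal F\to\mathcal F\otimes L^2_+$ by $F_p|m\rangle=e_{m+\mathbf 1_p,p}$. This vector has the same degree as $|m\rangle\otimes e^{ipx}$. Counting dimensions in each degree shows that the $e_{m,p}$ are complete. Hence
$$\sum_{p\ge0}F_pF_p^*=1,\qquad\hat LF_p=F_p\lambda_p(\hat\gamma). \tag{7}$$

The next lemma is Mickler's shift theorem [Mi1] in unitary normalization. We give a short proof.

**Lemma 6.** *Let $n-1$ be admissible for $m$. Put $m^+=m+\mathbf 1_n-\mathbf 1_{n-1}$ and $\gamma=hm^+$. Then $Se_{m,n-1}\in\mathcal Z_{m^+}$, and*
$$Se_{m,n-1}=b_n(\gamma)\sqrt{\gamma_n}\,\big(\hat L-y_n(\gamma)\big)^{-1}\iota|m^+\rangle,$$
*where the inverse is taken on $\mathcal Z_{m^+}$.*

*Proof.* For admissible $p$, write $x_p=\lambda_p(hm)$ and $x_p^+=x_p+1-h$. These numbers are all distinct, because $0<h<1$ and $\lambda_{p+1}-\lambda_p\ge1$.

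From $S^*\hat LS=\hat L+1-h$ and $SS^*=1-\iota\iota^*$ we get
$$(\hat L-x_p^+)Se_{m,p}=\iota\phi_p,\qquad\phi_p=\iota^*\hat LSe_{m,p}. \tag{8}$$
Let $\mathsf R=(\hat L-z)^{-1}$. Applying $\iota^*\mathsf R$ to (8) and using $\iota^*S=0$ gives
$$\iota^*\mathsf RSe_{m,p}=\frac{G_{\hat\gamma}(z)\,\phi_p}{z-x_p^+}.$$
Since $[\hat L,\mathsf p_1]=S$, we have $\mathsf RS\mathsf R=\mathsf p_1\mathsf R-\mathsf R\mathsf p_1$. Take the matrix element between $\iota|m'\rangle$ and $\iota|m\rangle$, and divide by $-G_{hm'}(z)$:
$$\sum_p\frac{\sqrt{\tau_p}\,\langle m'|\phi_p\rangle}{(z-x_p)(z-x_p^+)}=\Big(1-\frac{G_{hm}(z)}{G_{hm'}(z)}\Big)\langle m'|\mathsf p_1|m\rangle.$$

By (Q2), the right side vanishes unless $m'=m+\mathbf 1_{p+1}-\mathbf 1_p$ for some admissible $p$. In that case, passing from $m$ to $m'$ lowers $\lambda_p$ and $y_{p+1}$ by $h$ and fixes all the other $\lambda_j$ and $y_j$. The bracket is therefore
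$$1-\frac{(z-x_p-1)(z-x_p+h)}{(z-x_p)(z-x_p^+)}=\frac h{(z-x_p)(z-x_p^+)}.$$
Comparing residues gives $\phi_{n-1}=\beta|m^+\rangle$ with $\beta>0$.

For $m'\ne m^+$, (8) shows that the component of $Se_{m,n-1}$ in $\mathcal Z_{m'}$ lies in an eigenspace of $\hat L$. It is also orthogonal to the cyclic vector $\iota|m'\rangle$, so it vanishes. On $\mathcal Z_{m^+}$, the number $x_{n-1}^+=y_n(\gamma)$ is not an eigenvalue, so (8) can be inverted. Taking norms gives $1=\beta^2G_\gamma'(y_n)$, and (1) determines $\beta$. ∎

We now have the exact analogues of (6):
$$F_p^*\iota=\hat\zeta_pa_p(\hat\gamma),\qquad\iota^*\hat LSF_{n-1}=b_n(\hat\gamma)\hat\zeta_n^*,\qquad F_q^*SF_{n-1}=\hat M_{qn}. \tag{9}$$
Insert $\sum F_pF_p^*=1$ to the right of each $S$ in $-\hat u_k^*=\iota^*\hat LS^k\iota$. This gives (3), with finitely many nonzero terms on each $|m\rangle$. ∎

## 4. Proof of the correspondence principle

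### 4.1 Structure of observables

Call a family of functions on $\ell^1_+$ *regular* if, on each $\mathbb B_R$, its members are uniformly bounded and uniformly Lipschitz for the $\ell^1$ norm.

**Lemma 7.** *The families $\log(\sqrt{n+1}\,a_n)$, $\ \log(b_n/\sqrt n)$ and $(\lambda_q-y_n)^{-1}$ with $q\ne n$ are regular.*

*Proof.* For $n\ge1$ and $x\in\{y_n,\lambda_n\}$,
$$\log\big(n\kappa_n(x)\big)=-\log\frac{x-\lambda_0}n+\sum_{1\le p<n}\log\Big(1+\frac{\gamma_p}{x-\lambda_p}\Big)-\sum_{p>n}\log\Big(1+\frac{\gamma_p}{y_p-x}\Big).$$
Each denominator in the two sums is a positive integer plus a sum of distinct gaps. It is therefore at least $1$ and is $1$-Lipschitz. On $\mathbb B_R$, the two sums together are thus bounded by $R$ and are $(1+R)$-Lipschitz. Also $x-\lambda_0$ lies in $[n,n+R]$ and is $1$-Lipschitz.

The function $\log a_0^2$ is the last term of the display with $n=0$ and $x=\lambda_0$. Finally, for $q\ne n$, the number $|\lambda_q-y_n|$ is again a positive integer plus a sum of distinct gaps. ∎

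A *pattern* is a finite list $(j_1,\dots,j_\nu)$ of nonzero integers. For a tuple $p=(p_1,\dots,p_\nu)$ with $p_i\ge0$ and $q_i:=p_i+j_i\ge0$, put
$$X_p=\prod_i\bar\zeta_{q_i}\zeta_{p_i},\qquad\hat X_p=\hat\zeta_{q_\nu}^*\hat\zeta_{p_\nu}\cdots\hat\zeta_{q_1}^*\hat\zeta_{p_1},\qquad r(p)=\sum_i(\mathbf 1_{p_i}-\mathbf 1_{q_i}).$$
The $i$-th *hop* moves a particle from the site $p_i$ to the site $q_i$. The site $0$ is a reservoir.

**Lemma 8.** *For every observable, the pair $(\hat A,A)$ is a finite sum of pairs*
$$\Big(\sum_p\hat X_p\,c_p^h(\hat\gamma),\ \ \sum_pX_p\,c_p(\gamma)\Big), \tag{10}$$
*each with a fixed pattern. The family $(c_p)$ is regular, and $|c_p^h-c_p|\le C_Rh$ on $\mathbb B_R\cap h\mathcal M$, uniformly in $p$ and $h$.*

*Proof.* Moving a function of $\hat\gamma$ through one $\hat\zeta_n$ or $\hat\zeta_n^*$ shifts its argument by at most $h$ in $\ell^1$. If $\hat X_p|m\rangle=0$, we are free to put $c^h_p(hm)=c_p(hm)$. Hence finite sums of pairs (10) are closed under products and adjoints. They include the constants and $(\hat\zeta_k,\zeta_k)$.

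It remains to treat (2) and (3). Split $(p_1,\dots,p_k)$ into maximal runs $p,p+1,\dots,p+j-1$. The run lengths form a pattern, and there are finitely many possibilities. Each run contributes one hop $p\to p+j$ and the coefficient
$$a_pb_{p+j}\prod_{p<l<p+j}a_lb_l.$$
These coefficients are regular by Lemma 7, because $(p+j)/(p+1)\le k$. The next run starts at some $p'\ne p+j$, and contributes in addition the regular factor $(\lambda_{p'}-y_{p+j})^{-1}$. Tuples that violate maximality get coefficient zero.

Formula (3) has the same factors, evaluated at points within distance $2kh$ of the initial value of $\hat\gamma$. ∎

Since $\sum_p|\zeta_p\zeta_{p+j}|\le1+\|\zeta\|_2^2$, the classical series in (10) converges absolutely. It is bounded and Lipschitz on bounded subsets of $\ell^2$, and $\sum_r|A_r(\zeta)|<\infty$.

### 4.2 Proof of Theorem 2

It suffices to treat one pair (10). Put $K=\sum|j_i|$, and fix $\gamma=hm\in\mathbb B_R$. Constants depend only on the pair and on $R$.

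Only tuples with $m'=m-r(p)\in\mathcal M$ contribute to either term of (4). For such a tuple put $m^\vee=m\vee m'$, and define the quantum and classical amplitudes
$$W_p=\langle m'|\hat X_p|m\rangle\geq0,\qquad W_p'=X_p\big(\sqrt{hm^\vee}\big)\geq0.$$
We will prove
$$\sum_p(W_p+W_p')\le C,\qquad\sum_p|W_p-W_p'|\le Ch. \tag{11}$$
The point is that errors of size $h$ must not accumulate over the infinitely many empty sites.

**Step 1: hops occur only near particles or the reservoir.** Recall that $\gamma_0=1$, and put
$$\tilde\gamma_n=\sum_{l\ge0,\ |l-n|\le K}\gamma_l,\qquad\text{so that}\quad\sum_{n\ge0}\tilde\gamma_n\le(2K+1)(R+1).$$
Call a site *visited* if it is an endpoint of a hop. We claim that if $W_p\ne0$ or $W_p'\ne0$, then $\tilde\gamma_n\ge h$ at every visited site $n$.

Suppose $\tilde\gamma_n<h$. Consider the connected component of $n$ in the graph with edges $\{p_i,q_i\}$. It lies within distance $K$ of $n$. So it avoids $0$, and $m$ vanishes on it. The first hop in this component annihilates at an empty site, so $W_p=0$. Hops conserve the number of particles in the component, so $m'$ and $m^\vee$ also vanish on it. Hence $W'_p=0$.

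From now on we keep only tuples with $\tilde\gamma_n\ge h$ at every visited site.

**Step 2: comparison at one site.** Both amplitudes factor over the visited sites $n\ge1$. Suppose $n$ is visited $e$ times. Its factor in $W'_p$ is $(hm_n^\vee)^{e/2}$. Its factor in $W_p$ is $\prod_{l=1}^e\sqrt{hx_l}$, where $x_l$ is the maximum of $0$ and the formal occupation numbers just before and just after the $l$-th visit.

We have $|x_l-m_n^\vee|\le e$. By Step 1, $h(m_n^\vee+1)\le C\tilde\gamma_n$. So both factors are at most $C\tilde\gamma_n^{e/2}$.

If $e=1$, then $x_1=m_n^\vee$, and the two factors are equal. If $e\ge2$, then
$$\Big|\prod_l\sqrt{x_l}-(m_n^\vee)^{e/2}\Big|\le C(m_n^\vee+1)^{e/2-1}.$$
This is trivial for $m_n^\vee\le2e$, and follows from the mean value theorem otherwise. So the two factors differ by at most $Ch\,\tilde\gamma_n^{e/2-1}$.

**Step 3: summation.** Since $\tilde\gamma_0\ge1$, Step 2 gives
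$$W_p+W'_p\le C\prod_i\sqrt{\tilde\gamma_{p_i}\tilde\gamma_{q_i}}. \tag{12}$$
Summing over each $p_i$ by Cauchy–Schwarz proves the first bound in (11).

For the second bound, telescope over the sites. This bounds $|W_p-W'_p|$ by a sum over the sites $n\geq1$ visited at least twice. Each term is $Ch$ times the product in (12) with two factors $\sqrt{\tilde\gamma_n}$ deleted.

The two deleted visits belong to different hops $i\ne i'$, since no hop has length zero. There are finitely many choices of these hops and endpoints. For each choice, the site $n$ determines both $p_i$ and $p_{i'}$. The remaining two endpoints of these hops contribute
$$\sum_n\sqrt{\tilde\gamma_{n\pm j_i}\,\tilde\gamma_{n\pm j_{i'}}}\le C,$$
where terms with a negative index are omitted. The other hops are summed as before. This proves (11).

**Step 4: conclusion.** We have $|c^h_p(hm)|\le C$ and $|c_p^h(hm)-c_p(hm^\vee)|\le Ch$. So (11) gives (4) at $t=0$.

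At time $t$, with $r=m-m'$, the classical entry is multiplied by $e^{itr\cdot\omega(hm^\vee)}$. Since $H$ is quadratic, the quantum entry is multiplied by
$$e^{it(H(hm)-H(hm'))/h}=e^{itr\cdot\omega(h(m+m')/2)}.$$
With $\rho_j=\sum_{k\geq j}r_k$, we have
$$r\cdot\omega=\sum_n r_nn^2-2\rho\cdot s,\qquad\sum_j|\rho_j|\le K. \tag{13}$$
The two arguments of $\omega$ differ by at most $\nu h$ in $\ell^1$. So the phases differ by at most $2K\nu h|t|$, which proves (4).

Estimate (4) bounds the column sums of the error matrix. The nonzero rows of its restriction to the range of $\Pi_R$ have $hm'\in\mathbb B_{R+\nu}$. Their sums are bounded by (4) applied to the adjoint observable. Schur's test gives the operator bound. In the same way, (11) shows that $\hat A\Pi_R$ is bounded uniformly in $h$. ∎

### 4.3 Proof of Corollary 3

The first formula is the term $m'=m$ of (4) at $t=0$.

For optimality, take $m$ supported at the site $1$, with $\gamma_1=hm_1$. On one-gap sequences of this kind, $b_1=1$ and $a_0^2=(1+\gamma_1)^{-1}$. Theorem 1 gives
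$$\langle m|\hat u_1^*\hat u_1|m\rangle=\frac{\gamma_1}{1+\gamma_1-h},\qquad\text{whereas}\qquad|u_1|^2=\frac{\gamma_1}{1+\gamma_1}\ \text{ on }\mathcal T(hm).$$

The convergence statement follows because $\gamma\mapsto\sqrt\gamma$ is continuous from $\ell^1_+$ to $\ell^2$. Any $\gamma$ is reached by $m_n=\lfloor\gamma_n/h\rfloor$, and this choice has momentum at most $\sum n\gamma_n$. Conversely, the sets $\{\gamma\in\ell^1_+:\sum n\gamma_n\le C\}$ are compact in $\ell^1$. So every sequence of bounded momentum has a subsequence along which $hm$ converges to the gaps of an element of $L^2_0$. Semiclassical measures are unique by the Stone–Weierstrass theorem, and the last assertion follows. ∎

## 5. Coherent states

Following Hepp [Hp], we center the field at $u$. There is a unitary map from $\mathcal F$ to a fixed Fock space, with $[\alpha_k,\alpha_l^*]=\delta_{kl}$, that sends $\Omega$ to the vacuum and $\hat u_k$ to $u_k+\sqrt{hk}\,\alpha_k$. We transport all operators by this map.

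Let $\mathcal D$ be the dense subspace of polynomials in the $\alpha_k^*$ applied to $\Omega$. Limits are taken as $h\to0$. Unhatted quantities such as $\gamma$, $\lambda_n$ and $f_n$ are those of $u$.

### Step 1: the Lax operator

For $\chi\in\mathcal D$ and $f\in H^1_+$, put
$$T(\chi\otimes f)=\sum_{k\ge1}\sqrt k\,\big(\alpha_k\chi\otimes S^kf+\alpha_k^*\chi\otimes S^{*k}f\big).$$
For large $k$ we have $\alpha_k\chi=0$, and the vectors $\alpha_k^*\chi$ are orthogonal with norm $\|\chi\|$. Also
$$\sum_kk\|S^{*k}f\|^2\le\|Df\|^2. \tag{14}$$
Hence $\|T(\chi\otimes f)\|\le C_\chi\|f\|_{H^1}$. Pairing with the polynomial core of $\hat L$ shows that $\chi\otimes f$ lies in the domain of $\hat L$, and that
$$\hat L(\chi\otimes f)=\chi\otimes L_uf-\sqrt h\,T(\chi\otimes f)-h\,\chi\otimes Df. \tag{15}$$

The group $e^{itL_u}$ is uniformly bounded on $H^1_+$, the domain of $L_u$. Duhamel's formula therefore gives
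$$\|e^{it\hat L}(\chi\otimes f)-\chi\otimes e^{itL_u}f\|\le C_{\chi,f}\,|t|\sqrt h.$$
So $\hat L\to1\otimes L_u$ in the strong resolvent sense. By Fourier inversion,
$$g(\hat L)(\chi\otimes f)=\chi\otimes g(L_u)f+O(\sqrt h)\qquad\text{for }g\in C_c^\infty(\mathbb R). \tag{16}$$

### Step 2: the actions concentrate

We claim that
$$F(\hat\gamma)\to F(\gamma)\ \text{ strongly, for every bounded $F$ on $\ell^1_+$ that is continuous at }\gamma. \tag{17}$$
It suffices to show that $\hat\gamma\to\gamma$ in probability in each unit vector $\chi\in\mathcal D$.

Both $\sum n\hat\gamma_n$ and $\sum\hat u_k^*\hat u_k$ equal $h$ times the degree operator. Their expectation in $\chi$ is
$$\sum_k\|(u_k+\sqrt{hk}\,\alpha_k)\chi\|^2\le C_\chi. \tag{18}$$
So, up to arbitrarily small probability, $\hat\gamma$ lies in a fixed compact subset of $\ell^1_+$. By Step 1 and (Q1), $G_{\hat\gamma}(z)\to G_\gamma(z)$ in probability for each nonreal $z$.

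The functions $\gamma'\mapsto G_{\gamma'}(z)$ are continuous. They also separate points. Indeed, the zeros and poles give $\lambda_0$ and the endpoints of the open gaps. The indices of these gaps are recovered from $y_{n'}-\lambda_n=n'-n$, valid for consecutive open indices $n<n'$ starting from $n=0$.

Hence any compact set not containing $\gamma$ is covered by finitely many sets $\{\gamma':|G_{\gamma'}(z)-G_\gamma(z)|>\epsilon\}$. Each of these has probability tending to $0$. This proves (17), and in particular $\|\psi-\Omega\|\to0$.

### Step 3: the angles concentrate

Let $\mathcal U=\{\gamma'\in\ell^1_+:\|\gamma'-\gamma\|_1\le1/8\}$ and $E=1_{\mathcal U}(\hat\gamma)$. Assume $h\le1/8$. Choose smooth functions $0\le g_n\le1$, equal to $1$ on $[\lambda_n-\frac14,\lambda_n+\frac14]$ and supported in $(\lambda_n-\frac12,\lambda_n+\frac12)$. If $\|\gamma'-\gamma\|_1\le1/4$, then $g_n(\lambda_p(\gamma'))=\delta_{np}$.

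Define contractions
$$Y_n=g_n(\hat L)\,S\,g_{n-1}(\hat L)\,S\cdots S\,g_0(\hat L)\,\iota,\qquad B_n=Y_n^*\iota,$$
and positive functions
$$\eta_n^h(\gamma')=a_0(\gamma')\prod_{j=1}^n(a_jb_j)(\gamma'+h\mathbf 1_j),\qquad w_n^h(\gamma')=\eta_n^h(\gamma')\,a_n(\gamma'+h\mathbf 1_n).$$
Write $\eta_n=\eta_n^0(\gamma)$ and $w_n=w_n^0(\gamma)$.

For $hm\in\mathcal U$, the vector $SF_{j-1}|m\rangle$ lies in $\mathcal Z_{m+\mathbf 1_j}$, and $g_j(\hat L)$ keeps only its component along $F_j|m\rangle$. So (9) gives the exact identities
$$Y_nE=F_n\,\eta_n^h(\hat\gamma)E,\qquad EB_n=E\,w_n^h(\hat\gamma)\,\hat\zeta_n. \tag{19}$$

On the other hand, $S$, $S^*$ and $g_j(L_u)$ preserve $H^1_+$. Repeated use of (16) and (6) gives
$$Y_n^*(\chi\otimes f)=\eta_n\langle f_n,f\rangle\chi+O(\sqrt h), \tag{20}$$
$$B_n\chi=w_n\zeta_n\chi+O(\sqrt h),\qquad B_n^*\chi=w_n\bar\zeta_n\chi+O(\sqrt h). \tag{21}$$
By density, the corresponding strong limits hold on all vectors.

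By Lemma 7, $w_n^h\to w_n^0$ uniformly on $\mathcal U$, with a positive lower bound. So (17), (19) and (21) imply
$$E\hat\zeta_n\to\zeta_n,\qquad\hat\zeta_n^*E\to\bar\zeta_n\qquad\text{strongly, with uniformly bounded norms.} \tag{22}$$

### Step 4: Gaussian fluctuations

This step gives a version, for $L^2$ data, of the central limit theorem of [M2]. Put
$$\Xi_n=E\,\frac{\lambda_n-\lambda_n(\hat\gamma)}{\sqrt h},\qquad Q_n=\sum_{k\ge1}\sqrt k\,\big(\langle f_n,S^kf_n\rangle\alpha_k+\langle f_n,S^{*k}f_n\rangle\alpha_k^*\big).$$
By (14), the coefficients of $Q_n$ are square summable. So $Q_n$ is a Segal field operator, and it is essentially self-adjoint on $\mathcal D$ [RS, §X.7]. In particular $\sigma_r<\infty$.

By (7) and (19), $EY_n^*\hat L=\lambda_n(\hat\gamma)EY_n^*$ on the domain of $\hat L$. For $\chi\in\mathcal D$, let $\chi_h=\eta_n^{-1}Y_n^*(\chi\otimes f_n)$. Then $\chi_h\to\chi$ by (20), and (15) gives
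$$\Xi_n\chi_h=\eta_n^{-1}EY_n^*\big(T(\chi\otimes f_n)+\sqrt h\,\chi\otimes Df_n\big)\longrightarrow Q_n\chi.$$
Hence $(\Xi_n\pm i)^{-1}(Q_n\pm i)\chi\to\chi$ for $\chi\in\mathcal D$. This is strong resolvent convergence, so $e^{i\xi\Xi_n}\to e^{i\xi Q_n}$ strongly for each real $\xi$.

The groups $e^{i\xi\Xi_n}$ commute with each other, so their limits commute too. Now use $s_j=j-1-\lambda_{j-1}$, the convergence $E\to1$, and $\|\sum_j\rho_jQ_{j-1}\Omega\|^2=\sigma_r^2$. The formula for the vacuum expectation of a Weyl operator gives
$$\Gamma_h(\xi):=\Big\langle\Omega,\exp\Big(-i\xi\,\frac{\rho\cdot(s(\hat\gamma)-s)}{\sqrt h}\Big)\Omega\Big\rangle\longrightarrow e^{-\sigma_r^2\xi^2/2}. \tag{23}$$
These are characteristic functions, so the convergence is locally uniform in $\xi$.

### Step 5: decay at large frequencies

Long times require control of $\Gamma_h(\xi)$ for $\xi$ as large as $h^{-1/2}$. Let $r\ne0$ be supported on the open gaps. Put
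$$\ell_k=\rho_1+\dots+\rho_k,\qquad\Lambda=\rho\cdot s(\hat\gamma)/h.$$
Then $\Lambda|m\rangle=(\sum_k\ell_km_k)|m\rangle$, so the spectrum of $\Lambda$ lies in $d_r\mathbb Z$.

Let $\vartheta(\gamma')=\max(0,1-16\|\gamma'-\gamma\|_1)$. For $\varphi\in\mathbb R$, let $U=e^{i\varphi\Lambda}\vartheta(\hat\gamma)$.

By Lemma 6, $\langle m'|B_n|m\rangle=0$ unless $\|m-m'\|_1\le2n$. So for small $h$ we have $B_nU=EB_nU$ and $UB_n=UEB_n$. By (19), $EB_n$ is a weighted shift $m\mapsto m-\mathbf 1_n$ of norm at most $1$. Since $\vartheta$ is $16$-Lipschitz,
$$\|B_nU-e^{i\varphi\ell_n}UB_n\|\le16h.$$
Take the expectation in $\Omega$ and use both parts of (21):
$$w_n|\zeta_n|\,|1-e^{i\varphi\ell_n}|\,|\langle\Omega,U\Omega\rangle|\le C\sqrt h.$$
Since $\vartheta(\hat\gamma)\Omega\to\Omega$, for each open gap $n$ we obtain, uniformly in $\varphi$,
$$|\langle\Omega,e^{i\varphi\Lambda}\Omega\rangle|\le\frac{C\sqrt h}{|1-e^{i\varphi\ell_n}|}+o(1). \tag{24}$$

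Let $n_*$ be the largest element of the support of $r$. In each of the following cases, some open gap $n\le n_*$ satisfies $|1-e^{i\varphi\ell_n}|\ge c|\varphi|$, with $c>0$ depending only on $r$.

**(a)** *All gaps $1,\dots,n_*$ are open, and $|\varphi|\le\pi/d_r$.* Since $\gcd(\ell_1,\dots,\ell_{n_*})=d_r$, Bézout's identity gives $|1-e^{i\varphi d_r}|\le C\max_{n\le n_*}|1-e^{i\varphi\ell_n}|$.

**(b)** *$|\varphi|$ is small enough, depending on $r$.* Since $\sum r_n\ell_n=|\rho|^2>0$, we have $\ell_n\ne0$ for some $n$ in the support of $r$.

In either case, (24) with $\varphi=-\xi\sqrt h$ gives
$$|\Gamma_h(\xi)|\le C/|\xi|+o(1). \tag{25}$$
For fixed $\xi$, case (b) applies as $h\to0$. So (23) and (25) give $e^{-\sigma_r^2\xi^2/2}\le C/|\xi|$ for all $\xi\neq0$. Hence $\sigma_r>0$.

Now put $\xi=2\sqrt h\,(t-t_r)$, so that $|\varphi|=2h|t-t_r|\le\pi/d_r$. Case 1 of Theorem 4 gives (a), and case 2 gives (b) for small $h$. Along any sequence of allowed pairs $(h,t)$ with $h\to0$, pass to a subsequence on which $\xi$ is bounded or $|\xi|\to\infty$. Using (23) or (25) respectively, we conclude that
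$$\Gamma_h\big(2\sqrt h\,(t-t_r)\big)-e^{-2h\sigma_r^2(t-t_r)^2}\longrightarrow0. \tag{26}$$
In case 1 the times are arbitrary, so (26) is uniform in $t\in\mathbb R$.

### Step 6: proof of Theorem 4

First consider a single term $\hat X=\hat X_pc_p^h(\hat\gamma)$ of (10). Let $r=r(p)$, and let $X=X_p(\zeta)c_p(\gamma)$ be its classical value. We claim that
$$\hat X\psi-X\Omega\to0. \tag{27}$$

The operator $\hat X\Pi_R$ is uniformly bounded. So by (17) we may replace $\psi$ by $\vartheta(\hat\gamma)\psi$. On this vector, for small $h$, we can insert $E$ before and after each factor of $\hat X$. Then (17) and (22) give (27).

Because $H$ is quadratic,
$$\hat X(t)=\exp\big(it(r\cdot\omega(\hat\gamma)-h|\rho|^2)\big)\,\hat X.$$
The exponential is unitary. So (13) and (27) give, uniformly in $t$,
$$\langle\psi,\hat X(t)\psi\rangle=X\,e^{it(r\cdot\omega-h|\rho|^2)}\,\Gamma_h(2t\sqrt h)+o(1).$$
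If $X=0$ or $r=0$, this is the required term of (5).

Otherwise $r$ is nonzero and supported on the open gaps. Since $e^{-2iht_r\Lambda}=1$,
$$\Gamma_h(2t\sqrt h)=e^{2it_r\rho\cdot s}\,\Gamma_h\big(2\sqrt h\,(t-t_r)\big).$$
Then (26) gives $\langle\psi,\hat X(t)\psi\rangle=Xe^{itr\cdot\omega}\Theta_r(t)+o(1)$, as required.

It remains to sum over $p$. For $J>2K$, let $\hat A_J$ be the part of (10) with $\max_ip_i>J$. By (12), for $hm\in\mathbb B_R$,
$$\sum_{m'}|\langle m'|\hat A_J|m\rangle|\le C\sum_{n>J-2K}hm_n\le\frac C{J-2K}\sum_nn\,hm_n.$$
The row sums of $\hat A_J\Pi_R$ are bounded, by (11) for the adjoint pattern. Time evolution changes only the phases of matrix entries. So Cauchy–Schwarz and (18) give
$$|\langle\psi,\hat A_J(t)\psi\rangle|\le C(J-2K)^{-1/2}\qquad\text{for all }h\text{ and }t.$$

The corresponding classical tail also tends to $0$ as $J\to\infty$, uniformly in $h$ and $t$, because the series converges absolutely and $|\Theta_r|\le1$. Letting $h\to0$ and then $J\to\infty$ proves (5).

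Finally, if $A_r(\zeta)\neq0$, then $r$ is supported on the open gaps by (10). For such $r\neq0$, Step 5 showed that $\sigma_r>0$. ∎

### Proof of Corollary 5

We apply dominated convergence to (5).

If $ht\to0$, then for each fixed $r\neq0$ we eventually have $t_r=0$. So $\Theta_r(t)=e^{-2h\sigma_r^2t^2}+o(1)$. This gives collapse and equidistribution. For sharpness, take $A=\zeta_n$ with $\gamma_n>0$.

Now let $t=\pi p/(qh)$. If $q\nmid d_r$, then $|t-t_r|\ge\pi/(qd_rh)$, so the $r$-th term tends to $0$. If $q\mid d_r$, write $r=qr'$ and $\rho=q\rho'$. Then $t_r=t$, and $|\rho'|^2\equiv\sum_j\rho_j'=\sum_nnr'_n\pmod2$. By (13),
$$e^{itr\cdot\omega}\,\Theta_r(t)=e^{it\sum r_nn^2}(-1)^{pq|\rho'|^2}=\prod_n\big((-1)^{pn}e^{itn^2}\big)^{r_n}.$$
So the right side of (5) is $\sum_{r\equiv0\ (\mathrm{mod}\ q)}A_r(\zeta')+o(1)$. This sum is the stated mean over roots of unity. ∎
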